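\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ej}[thm]{Example}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\diam}{diam}

\title{Tropical constructibility and the transfer\\ of incidence theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in every dimension $d\geq 2$, which points and which piecewise linear maps can be constructed with the tropical Cramer's rule. We deduce that every classical construction by joins and intersections can be rewritten so that all its steps commute with tropicalization, for all inputs, once a single point is added to the tropical data. We give a decidable necessary and sufficient condition for this point to be superfluous. Desargues' construction fails the condition.
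\end{abstract}

\section{Introduction}

Many uses of tropical geometry depend on knowing when a polyhedral computation reflects an algebraic one; the book \cite{MS} is a general reference. For a single operation there are good answers. Mikhalkin's correspondence theorem \cite{Mik} treats curves through given points, and the results of Osserman and Payne \cite{OP} and of Jensen and Yu \cite{JY} treat intersections. Much less is known when the result of one operation is fed into the next, as happens in the theorems of incidence geometry.

This paper is about sequences of linear operations. We ask what such a sequence can construct in tropical space, and which classical constructions have a tropical counterpart.

We use the semiring $(\RR,\max,+)$. Fix $d\geq2$ and put $m=d+1$ and $\TT^d=\RR^m/\RR(1,\ldots,1)$. For $x\in\TT^d$ we write $x_{jk}=x_j-x_k$ and $\|x\|=\max_{j,k}x_{jk}$. A \emph{direction} is a nonempty proper subset $S$ of $[m]=\{1,\ldots,m\}$. Its indicator vector is $e_S$, so $e_{S^c}=-e_S$. An \emph{axis} is a set $x+\RR e_S$. In the plane the axes are the horizontal, vertical and diagonal straight lines.

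The tropical hyperplane with coefficients $a$ is the locus where $\max_j(a_j+x_j)$ is attained at least twice. Its \emph{position} is its vertex $-a$. The position of a point is the point itself. The tropical determinant of a square matrix is $|X|_t=\max_\sigma\sum_iX_{i\sigma(i)}$. By the tropical Cramer's rule \cite{RGST}, the stable join of $d$ points and the stable intersection of $d$ hyperplanes have positions
\begin{align*}
J(x^1,\ldots,x^d)&=-\big[\,|X^1|_t:\ldots:|X^m|_t\,\big],\\
M(x^1,\ldots,x^d)&=-J(-x^1,\ldots,-x^d).
\end{align*}
Here $x^1,\ldots,x^d$ are the given positions, and $X^j$ is the matrix with these rows and without column $j$.

On the classical side, $\KK$ is the field of Hahn series with complex coefficients and real exponents. We write $\nu$ for minus the order of a series, and we call its first nonzero coefficient the \emph{principal coefficient}. A point or hyperplane of $\mathbb{P}^d(\KK)$ with nonzero coordinates is a \emph{lift} of the tropical element obtained by applying $\nu$ to them, and we say that it has the position of that element. A \emph{construction} starts from free points and hyperplanes, and repeatedly joins $d$ points or intersects $d$ hyperplanes. It can be run tropically or on a lift, and the two results need not correspond.

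Richter-Gebert, Sturmfels and Theobald \cite{RGST} showed that Pappus' theorem fails in the tropical plane, and conjectured that a constructive form of it holds. Tabera \cite{Tab05} proved the conjecture. His General Lift theorem says that, if the elements used to build each element form a tree, then for every tropical input the construction commutes with tropicalization on all lifts with general principal coefficients. He also showed that a single cycle can destroy this property, and he singled out the treatment of dependent elements as the main open difficulty. In \cite{Tab11} he extended the method to plane curves and transferred several more theorems, again under a condition on the graph of the construction. Two other works are close to ours. The transfer principle of Akian, Gaubert and Guterman \cite{AGG} moves polynomial identities from rings to semirings. Brandt, Jones, Lee and Ranganathan \cite{BJLR} use tropical von Staudt figures to encode linear programs in the incidences of tropical lines.

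We put no condition on the graph, and instead allow the construction to be replaced by one that is classically equivalent. There are three main results.

The first describes the tropical side completely. From inputs that do not lie on an axis one can construct exactly the points of their polytrope hull whose coordinates belong to the group they generate (Theorem \ref{points}). A map is computed by one construction for all inputs if and only if it has three evident properties and satisfies a \emph{gap condition}: when the inputs are close to an axis, the map must not measure the long gaps between them (Theorem \ref{maps}).

The second is a transfer theorem for all constructions (Theorem \ref{universal}). Every classical construction can be rewritten, using auxiliary free elements, so that all its steps commute with tropicalization at every input. Tropically the auxiliary elements are placed on top of the given ones, and the only new datum is one distant point. So every constructive incidence theorem, in any dimension, has a tropical constructive version (Corollary \ref{incidence}).

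The third says when the distant point is needed. It can be omitted if and only if the gap condition holds (Theorem \ref{exact}). If the condition fails, then no tropical construction on the original inputs is correct, however long it is and however the lifts are chosen. This is what happens for Desargues' theorem (Theorem \ref{desargues}), in contrast with Pappus' theorem.

The main idea is to regard $(\TT^d;J,M)$ as an algebra. Theorem \ref{maps} is then an analogue of McNaughton's description of the functions of \L ukasiewicz logic \cite{McN}. The algebra has a majority operation. For $d=2$ this is explained by its being a weakly associative lattice in the sense of Fried and Skala, see \cite{FG}. By the argument of Baker and Pixley \cite{BP}, in the form given to it by Vaggione \cite{Vag} for infinite algebras, it is enough to interpolate a map at two inputs with coordinates in an ultrapower of $\RR$. Most of our work goes into this interpolation. To lift the resulting construction, we conjugate the classical one by a general homology placed at the position of its output.

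Section 2 treats constructible points and Section 3 constructible maps. Section 4 contains the transfer theorems, and Section 5 applies them to Desargues' theorem and to conics. Section 6 lists some questions that remain open.

\section{Constructible Points}

Since $J(x,\ldots,x)=M(x,\ldots,x)=x$, a point can be traded for the hyperplane with the same position, and conversely. So we may forget the types of the elements. A \emph{term} is a map obtained from $n$ variables by composing $J$ and $M$. The terms are exactly the maps computed by tropical constructions.

We will need infinitesimals in Section 3. We therefore work in $\TT^d_\FF=\FF^m/\FF(1,\ldots,1)$, where $\FF\supseteq\RR$ is an ordered field. For $c\geq0$ we let $\langle c\rangle$ be the group of all $\lambda\in\FF$ such that $|\lambda|\leq Nc$ for some integer $N$.

\begin{defn}
Let $w=(w^1,\ldots,w^n)$ be an input. Put $h_{jk}=\max_iw^i_{jk}$ and $W_{jk}=h_{jk}+h_{kj}$. The \emph{hull}, the \emph{diameter} and the \emph{thickness} of $w$ are
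\[H(w)=\{x: x_{jk}\leq h_{jk}\text{ for all }j,k\},\qquad \diam(w)=\max_{j,k}W_{jk},\]
\[\rho(w)=\max_{i<j<k}\min\{W_{ij},W_{jk},W_{ik}\}.\]
The \emph{blocks} of $w$ are the classes of the relation $W_{jk}=0$ on $[m]$.
\end{defn}

The hull is the smallest polytrope \cite{JK} containing the inputs. The widths $W_{jk}$ satisfy the triangle inequality. The thickness is zero if and only if there are at most two blocks, that is, if and only if the inputs lie on an axis.

For $0\leq l\leq d$, let $x\vee_ly$ and $x\wedge_ly$ be the values of $J$ and $M$ on $d-l$ copies of $x$ and $l$ copies of $y$.

\begin{lem}\label{basic}
The operations $J$ and $M$ commute with translations and with permutations of the coordinates, and they preserve $H(w)$. If $u=y-x$ has coordinates $u_{(1)}\geq\cdots\geq u_{(m)}$, then, coordinatewise,
\[x\vee_ly=x+\max(u,u_{(l+1)}),\qquad x\wedge_ly=x+\min(u,u_{(m-l)}).\]
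\end{lem}
\begin{proof}
It suffices to treat $J$. The symmetries are clear. In an optimal permutation for $X^k$, move the row that uses column $j$ to column $k$. This gives $J_{jk}=|X^k|_t-|X^j|_t\leq\max_ax^a_{jk}$, so $H(w)$ is preserved. For the formula take $x=0$. Then $|X^j|_t$ is the sum of the $l$ largest $u_k$ with $k\neq j$, which is $u_{(1)}+\cdots+u_{(l+1)}-\max(u_j,u_{(l+1)})$.
\end{proof}

In particular, $x\vee_ly=x$ if and only if the maximum of $y-x$ is attained more than $l$ times. The same holds for $\wedge_l$ and the minimum.

An \emph{edge} from $x$, of direction $S$ and length $\alpha>0$, is a pair $x$, $x+\alpha e_S$. After removing repetitions, the points $x\vee_ly$ form a path of edges from $x$ to $y$, which we call the \emph{standard path}. Its directions are nested, its lengths are among the numbers $(y-x)_{jk}$, and every function $z\mapsto z_{jk}$ is monotone along it.

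Let $\max_j(x,y)$ and $\min_j(x,y)$ be the coordinatewise maximum and minimum of the representatives with $x_j=y_j=0$. By the lemma, as $j$ varies these are the points $x\vee_ly$ and $x\wedge_ly$.

\begin{defn}
We denote by $B(w)$ the smallest set that contains the inputs and is stable under all $\max_j$ and $\min_j$. We put $X_{jk}=\{x_{jk}:x\in B(w)\}$. We let $\Lambda(w)$ be the group generated by those numbers $(x-y)_{jk}$, with $x,y\in B(w)$, that lie in $\langle\rho(w)\rangle$.
\end{defn}

We drop $w$ from the notation when it is fixed. We have $B\subseteq H$, and $X_{jk}$ is a subset of $I_{jk}=[-h_{kj},h_{jk}]$ that contains both endpoints.

\begin{lem}\label{chord}
Let $x\in B$ and $y=x+\alpha e_S\in H$ with $\alpha>0$. If $y_{jk}\in X_{jk}$ for some $j\in S$ and $k\notin S$, then $y\in B$.
\end{lem}
\begin{proof}
Assume $x=0$. Since $y\in H$, for all $a\in S$ and $b\notin S$ there is $z\in B$ with $z_{ab}\geq\alpha$. Fix $a$ and apply $\min_a$ to these points. We get one $z\in B$ with $z_{ab}\geq\alpha$ for all $b\notin S$. Choose $b\notin S$ with $z_b$ largest. Then $\max_b(z,0)$ vanishes outside $S$, and its $a$-th coordinate is at least $\alpha$. Applying $\max_k$ to these points, for all $a\in S$, gives $z'\in B$ that vanishes outside $S$ and is at least $\alpha$ on $S$. If $\beta=z'_a$ is its least coordinate in $S$, then $\min_a(z',0)=\beta e_S$. Thus $\beta e_S\in B$ for some $\beta\geq\alpha$.

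Now take $v\in B$ with $v_{jk}=\alpha$. The point $v'=\min_k(\max_k(v,0),\beta e_S)$ vanishes outside $S$ and has $v'_j=\alpha$. Finally, $\max_j(\min_j(v',0),\beta e_S)$ is $0$ on $S$ and $-\alpha$ outside $S$, so it equals $y$.
\end{proof}

The next lemma recovers addition from any three coordinates.

\begin{lem}\label{triple}
Suppose that $c=\min\{W_{ij},W_{jk},W_{ik}\}>0$. There is a subgroup $G_{ijk}$ of $\langle c\rangle$, generated by elements of $[0,c]$, with the following property. Let $X$ be one of $X_{ij},X_{jk},X_{ik}$ and let $I$ be the corresponding interval. If $u\in X$, $\lambda\in\langle c\rangle$ and $u+\lambda\in I$, then $u+\lambda\in X$ if and only if $\lambda\in G_{ijk}$.
\end{lem}
\begin{proof}
Say $c=W_{jk}$, and write $X=X_{ik}$, $Y=X_{ij}$, $Z=X_{jk}$. After a translation, the corresponding intervals are $[0,a]$, $[-p,a-q]$ and $[0,c]$. The identity $x_{ik}=x_{ij}+x_{jk}$ and the minimality of $c$ give
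\[0\leq p,q\leq c\leq a,\qquad a-q+p\geq c.\]
We first observe:
\begin{itemize}
\item[$(*)$] If the numbers $x,y,z$ lie in the three intervals and $x=y+z$, then any two of the statements $x\in X$, $y\in Y$, $z\in Z$ imply the third.
\end{itemize}
Indeed, project to the coordinates $i,j,k$. The image of $B$ is stable under the operations $\max$ and $\min$ with these indices, so the proof of Lemma \ref{chord} applies to it. The three numbers define a point of the hull of the projected inputs. By one of the two statements, this point shares an axis with a point of the image. By the other statement and Lemma \ref{chord}, it belongs to the image.

Taking $z=0$ in $(*)$ shows that $X$ and $Y$ agree on $[0,a-q]$. Taking $z=c$ shows that, for $u\in[-p,a-c]$, we have $u\in Y$ if and only if $u+c\in X$. So the periodic set $U=(X\cup Y)+\ZZ c$ satisfies $X=U\cap[0,a]$ and $Y=U\cap[-p,a-q]$. Taking $y=0$ gives $Z=U\cap[0,c]$. Also, $z\in Z$ implies $c-z\in Z$: use $(x,y)=(c,z)$ if $z\leq a-q$, and $(x,y)=(0,z-c)$ otherwise.

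We claim that, for $u\in U$ and $z\in[0,c]$, we have $u+z\in U$ if and only if $z\in Z$. This follows from $(*)$ with $(x,y)=(u+z,u)$ or with $(x,y)=(u,u+z-c)$ when $u$ lies, respectively, in
\[[-\min(p,z),\ a-\max(q,z)]\quad\text{or}\quad[\max(0,c-z-p),\ \min(a,a-q+c-z)].\]
By the inequalities above, the second interval begins no later than the first one ends. So together they cover $[-\min(p,z),\min(a,a-q+c-z)]$. This interval has length at least $c$, and its endpoints are within $c$ of $-p$ and $a$. Every element of $U$ is therefore congruent modulo $\ZZ c$ to a point of it, and the claim follows.

Put $G_{ijk}=Z+\ZZ c$. For $u\in U$ and $\lambda\in\langle c\rangle$, the claim says that $u+\lambda\in U$ if and only if $\lambda\in G_{ijk}$. This implies that $G_{ijk}$ is a group, and it gives the stated property.
\end{proof}

\begin{prop}\label{structure}
If $x\in B$, $y\in H$ and all the numbers $(y-x)_{jk}$ lie in $\Lambda$, then $y\in B$.
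\end{prop}
\begin{proof}
We may assume $\rho>0$. Call a pair $jk$ \emph{wide} if $\rho\in\langle W_{jk}\rangle$. Not being wide is an equivalence relation with at least three classes.

If $i,j,k$ lie in different classes, then $\langle c\rangle=\langle\rho\rangle$ in Lemma \ref{triple}. The group $G_{ijk}$ is then generated by $(X-\min X)\cap\langle\rho\rangle$, for any one of the three sets $X$. So two such triples with a common pair have the same group. One can pass between any two such triples by changing one index at a time, so they all have the same group $G$. If $jk$ is not wide and $W_{jk}>0$, take $i$ in another class. Comparing the two descriptions of $X_{ij}$ gives $G_{ijk}=G\cap\langle W_{jk}\rangle$.

Thus for every pair $jk$ the following holds: if $u\in X_{jk}$, $\lambda\in\langle\rho\rangle$ and $u+\lambda\in I_{jk}$, then $u+\lambda\in X_{jk}$ if and only if $\lambda\in G$. In particular $\Lambda\subseteq G$. The standard path from $x$ to $y$ stays in $H$ and has its lengths in $G$. By Lemma \ref{chord} its vertices belong to $B$, one after another.
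\end{proof}

\begin{thm}[Constructible Points]\label{points}
Let $w$ be a real input that does not lie on an axis, and let $\Gamma\subseteq\RR$ be the group generated by the numbers $(w^a-w^b)_{jk}$. A point $y$ can be constructed from $w$ by stable joins and intersections if and only if $y\in H(w)$ and $(y-w^1)_{jk}\in\Gamma$ for all $j,k$.
\end{thm}
\begin{proof}
Both conditions are preserved by $J$ and $M$. Conversely, $\langle\rho\rangle=\RR$, so $\Gamma\subseteq\Lambda$ and Proposition \ref{structure} applies.
\end{proof}

\section{Constructible Maps}

The construction in Theorem \ref{points} depends on the input. To transfer a theorem we need one construction that works for all inputs.

\begin{defn}
A continuous map $f:(\TT^d)^n\to\TT^d$ is \emph{regular} if
\begin{enumerate}
\item its domain is covered by finitely many closed rational polyhedral cones, on each of which every $f(w)_{jk}$ is an integer linear combination of the $w^i_{ab}$;
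\item it commutes with translations and with permutations of the coordinates, applied to all the inputs at once;
\item $f(w)\in H(w)$ for all $w$.
\end{enumerate}
\end{defn}

\begin{defn}\label{gap}
Suppose that the inputs are written as
\begin{equation}\label{near}
w^i=s_ie_S+\varepsilon^i,\qquad\|\varepsilon^i\|\leq r.
\end{equation}
An \emph{$L$-stretching} is a tuple $\tau=(\tau_1,\ldots,\tau_n)$ such that $\tau_i\leq\tau_{i'}$ whenever $s_i\leq s_{i'}+L$. We write $w^\tau=(w^i+\tau_ie_S)_i$. A map $f$ satisfies the \emph{gap condition} if there is a constant $N$ with the following property: for every expression (\ref{near}) there is an index $i_0$ such that
\[f(w^\tau)=f(w)+\tau_{i_0}e_S\quad\text{for all $Nr$-stretchings }\tau.\]
\end{defn}

An $L$-stretching widens the gaps longer than $L$ between consecutive numbers $s_i$, and leaves the other gaps as they are. The condition says that the output then moves rigidly with one of the inputs. If $f$ is regular, we can take $r=0$ and $\tau=s$ and use $f(2w)=2f(w)$. We obtain that \emph{when the inputs lie on an axis, $f(w)$ is one of them}.

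\begin{lem}\label{necessary}
Every term is regular and satisfies the gap condition. Its restriction to an axis is nondecreasing in each variable.
\end{lem}
\begin{proof}
Regularity follows from Lemma \ref{basic}. We prove the gap condition for a term $t$ by induction, together with the bound $\|t(w)-s_{i_0}e_S\|\leq Nr$. For a variable we take $N=1$. Changing signs exchanges $J$ with $M$ and $S$ with $S^c$, so it is enough to treat $t=J(x^1,\ldots,x^d)$, where the $x^a$ have a common constant $N$.

Write $x^a=\sigma_ae_S+\eta^a$, where $\sigma_a=s_{i(a)}$ and $\eta^a$ has its coordinates in $[0,Nr]$. A $dNr$-stretching adds $\theta_ae_S$ to $x^a$, where $\theta_a=\tau_{i(a)}$. The matrix $X^j$ has $k$ columns in $S$, with $k=|S|-1$ if $j\in S$ and $k=|S|$ otherwise. Its determinant exceeds the sum of the $k$ largest $\sigma_a$ by a number in $[0,dNr]$.

Suppose that an optimal permutation gives a column in $S$ to row $a$ and a column outside $S$ to row $b$. Exchanging the two columns shows that $\sigma_b\leq\sigma_a+2Nr$, so $\theta_b\leq\theta_a$. Hence the permutation remains optimal after the stretching, and the determinant grows by the sum of the $k$ largest $\theta_a$. Both claims follow, with constant $dN$ and $i_0=i(a)$, where $\sigma_a$ is the $|S|$-th largest of $\sigma_1,\ldots,\sigma_d$. The case $r=0$ shows that $J$ and $M$ are order statistics on an axis, so they are monotone.
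\end{proof}

The rest of the section proves the converse.

\begin{lem}\label{majority}
There is a term $\mu$ with $\mu(x,x,y)=\mu(x,y,x)=\mu(y,x,x)=x$. On an axis, $\mu$ is the median.
\end{lem}
\begin{proof}
Let $k=\lfloor d/2\rfloor$, so that $2k\leq d\leq3k$. Let $z$ be the value of $M$ on a list of $d$ entries in which each of the variables $a,b,c$ occurs at most $k$ times. Put
\[a'=z\vee_k(b\wedge_kc),\qquad b'=z\vee_k(c\wedge_ka),\qquad c'=z\vee_k(a\wedge_kb),\]
and $\mu(a,b,c)=(a'\vee_kb')\vee_kc'$.

Suppose that two arguments equal $x$ and the other is $y$. Then $z=x\wedge_ly$ with $l\leq k$, and Lemma \ref{basic} gives $x\vee_kz=z\vee_kx=x$. The three inner expressions are $x$, $x\wedge_ky$ and $y\wedge_kx=x\wedge_{d-k}y$. If $p$ is one of the last two, the maximum of $p-z$ is attained at least $k+1$ times, so $z\vee_kp=z$. Thus $a',b',c'$ are $x,z,z$ in some order, and $\mu=x$. A monotone majority operation on a chain is the median.
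\end{proof}

From now until Theorem \ref{maps}, $\FF$ is the ultrapower of $\RR$ by a nonprincipal ultrafilter on $\mathbb{N}$, and $f$ is a regular map that satisfies the gap condition. It extends to $\TT^d_\FF$ by the same linear formulas. By \L o\'s's theorem it keeps its properties, with the same constant $N$. We denote by $V(w)$ the $\QQ$-span of the numbers $(w^a-w^b)_{jk}$. This space has finite dimension, and it contains $\Lambda(w)$ and all the numbers $(f(w)-w^i)_{jk}$.

\begin{lem}\label{one}
For every input $w$ over $\FF$ we have $f(w)\in B(w)$. In particular, $B(w)$ is the set of the values of all terms at $w$.
\end{lem}
\begin{proof}
By Proposition \ref{structure} it suffices to find $i_0$ such that $v=f(w)-w^{i_0}$ has all its differences $v_{ab}$ in $\Lambda$. If all the widths lie in $\langle\rho\rangle$, any index will do, by regularity.

Otherwise the relation $W_{jk}\in\langle\rho\rangle$ has exactly two classes, $S$ and $S^c$. Assume $w^1=0$, fix $j\in S$ and $k\notin S$, and put $s_i=w^i_{jk}$. Then (\ref{near}) holds with some $r\in\langle\rho\rangle$. Let $i_0$ be given by the gap condition. Group the indices $i$ into clusters according to the class of $s_i$ modulo $\langle\rho\rangle$. In each cluster $C$ choose an index $i(C)$, taking $i_0$ in its own cluster $C_0$. Choose a stretching that is constant on clusters and whose values $\tau_C$ are $\QQ$-linearly independent modulo $V(w)$. Put $g_C=s_{i(C)}-s_{i_0}+\tau_C-\tau_{C_0}$. For $i\in C$ we have
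\[(w^\tau)^i-(w^\tau)^{i_0}=g_Ce_S+\lambda^i,\qquad\lambda^i=w^i-w^{i_0}-(s_{i(C)}-s_{i_0})e_S.\]
All the differences of $\lambda^i$ lie in $\Lambda$. Indeed, $\lambda^i_{jk}=(w^i-w^{i(C)})_{jk}$, and $\lambda^i_{ab}=(w^i-w^{i_0})_{ab}$ when $a$ and $b$ are in the same class.

By the gap condition, $v=f(w^\tau)-(w^\tau)^{i_0}$. So each $v_{ab}$ lies in $\Lambda+\sum_{C\neq C_0}\ZZ g_C$. It also lies in $V(w)$, and the $g_C$ with $C\neq C_0$ are independent modulo $V(w)$. Hence $v_{ab}\in\Lambda$. The last sentence follows from Lemma \ref{necessary}.
\end{proof}

\begin{lem}\label{axes}
If each of $w$ and $w'$ lies on an axis, then some term agrees with $f$ at both.
\end{lem}
\begin{proof}
Write $f(s_1e_S,\ldots,s_ne_S)=\phi(s)e_S$ for real $s$, where $|S|\leq m/2$. The function $\phi$ is continuous and always equals one of the $s_i$. So it is a fixed coordinate on each closed cone given by an ordering of the $s_i$. It follows that $\phi$ is monotone and is determined by its Boolean restriction to $\{0,1\}^n$. The same applies to any term.

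If $|S|<m/2$, then $\vee_{|S|}$ and $\wedge_{|S|}$ act on the axis as maximum and minimum, and these generate all nonconstant monotone Boolean functions. If $|S|=m/2$, a permutation that exchanges $S$ and $S^c$ gives $\phi(-s)=-\phi(s)$. The Boolean function is then monotone and self-dual, and every such function is a composition of medians \cite{Post}. In both cases, by symmetry, a single term $t_{|S|}$ agrees with $f$ on all the axes with a direction of size $|S|$. This remains true over $\FF$.

Let $a\leq a'\leq m/2$ be the sizes that correspond to $w$ and $w'$. If $a=a'$ we are done. If $a<a'$, then $(x\vee_ay)\wedge_ay$ equals $y$ on the first axis and $x$ on the second. We substitute $x=t_{a'}$ and $y=t_a$.
\end{proof}

For two arbitrary inputs $w,w'$ we put $B=B(w)$, $B'=B(w')$ and
\[R=\{(t(w),t(w')): t\text{ a term}\}\subseteq B\times B'.\]
This set is countable, is stable under terms, and projects onto both factors. If $(x,x')\in R$, we call $x$ and $x'$ \emph{partners}. Two points of the same factor are \emph{linked} if they have a common partner. If $x$ and $z$ are linked, then so are $y\vee_lx$ and $y\vee_lz$, and likewise for $\wedge_l$. We want to show that $f(w)$ and $f(w')$ are partners.

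We need two facts on the edges of $B$. First, for $x\in B$ the relation $x_{jk}=h_{jk}$ is a preorder on $[m]$ whose equivalence classes are the blocks. Let $\cS(x)$ be the distributive lattice of all $S\subseteq[m]$ such that $j\in S$ and $x_{jk}=h_{jk}$ imply $k\in S$. The directions in $\cS(x)$ are exactly the directions of the edges of $B$ from $x$: we can move from $x$ until a new inequality of $H$ becomes tight, and apply Lemma \ref{chord}. The successive differences in a maximal chain of $\cS(x)$ are the blocks. If $w$ does not lie on an axis, there are at least three blocks. Then every direction in $\cS(x)$ is comparable to another one. Moreover, any two are connected by a sequence of inclusions between directions, because the union of two atoms is still a direction.

Second, let $y=x+\alpha e_S$ and $z=x+\delta e_T$ be edges from $x$. Lemma \ref{basic} gives
\begin{equation}\label{transport}
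\begin{aligned}
y\wedge_lz&=y-\min(\alpha,\delta)e_{S\setminus T},& y\wedge_lx&=y&&\text{if }T\subsetneq S,\ l=|S\setminus T|,\\
y\vee_lz&=y+\min(\alpha,\delta)e_{T\setminus S},& y\vee_lx&=y&&\text{if }S\subsetneq T,\ l=|T\setminus S|.
\end{aligned}
\end{equation}

A \emph{triangle} consists of three points $x$, $v=x+\alpha e_S$ and $u=v+\alpha e_T$, where $\alpha>0$ and $S,T,U$ is a partition of $[m]$ into nonempty sets. Then $x=u+\alpha e_U$, so the notion is cyclically symmetric.

\begin{lem}\label{triangle}
For each triangle there is a term $D$ such that $D(x,u,v)=v$, while $D(a,b,b)=a$ for all $a,b$. If two vertices of a triangle in $B$ are linked, then the three vertices have the same partners.
\end{lem}
\begin{proof}
Let $l=\max(|T|,|U|)$ and $D(a,b,c)=a\vee_{|S|}((a\wedge_lb)\wedge_lc)$. On the triangle, $x\wedge_lu=u$, $u\wedge_lv=v$ and $x\vee_{|S|}v=v$. For the identity put $p=a\wedge_lb$. The minimum of $b-p$ is attained more than $l$ times, so $p\wedge_lb=p$. The maximum of $p-a$ is attained at least $m-l>|S|$ times, so $a\vee_{|S|}p=a$.

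Suppose that $u$ and $v$ have a common partner $b$. If $a$ is a partner of $x$, then $a=D(a,b,b)$ is a partner of $v=D(x,u,v)$. In particular $x$ and $v$ are linked. Repeating the argument around the triangle proves the claim.
\end{proof}

\begin{lem}\label{linked}
Suppose that $w$ does not lie on an axis and that two distinct points of $B$ are linked. Then there is $\delta_0>0$ in $V(w)$ such that any $x,y\in B$ with $\|x-y\|\in\langle\delta_0\rangle$ have the same partners.
\end{lem}
\begin{proof}
The group $\Lambda$ contains $\rho>0$ and has finite rank. So we can choose $\delta_0>0$ in $\Lambda$ with $\langle\delta_0\rangle$ minimal. Call a number \emph{small} if it is positive and belongs to $\Lambda\cap\langle\delta_0\rangle$. Every small $\delta$ satisfies $\langle\delta\rangle=\langle\delta_0\rangle$. The length of an edge of $B$ is either small or larger than all the elements of $\langle\delta_0\rangle$. By Proposition \ref{structure}, the points of an edge of $B$ at a small distance from an endpoint belong to $B$.

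Call $x\in B$ \emph{good} if it is linked to the other end of some edge. Good points exist, since a common partner of two points is a partner of every vertex of the standard path between them.

Let $x$ be good. Choose a small $\delta_x$ that is at most the length of the linked edge, and such that $x+\delta_xe_T\in B$ for all directions $T\in\cS(x)$. Let $\delta\leq\delta_x$ be small. Applying $\mu$ to the two ends of the linked edge and to its point at distance $\delta$ from $x$, we see that this point is linked to $x$. If $T\subsetneq T'$ are directions in $\cS(x)$, then $x$, $x+\delta e_T$, $x+\delta e_{T'}$ form a triangle. By Lemma \ref{triangle} and the connectedness noted above, $x+\delta e_T$ has the same partners as $x$ for every direction $T\in\cS(x)$.

Now let $y=x+\alpha e_S$ be any edge of $B$ from $x$. Put $\delta=\min(\delta_x,\alpha)$ and choose a direction $T\neq S$ in $\cS(x)$ comparable to $S$. By (\ref{transport}), $y$ is linked to $y-\delta e_{S\setminus T}$ or to $y+\delta e_{T\setminus S}$. In either case this point forms a triangle with $y$ and $y-\delta e_S$. So $y$ and $y-\delta e_S$ have the same partners.

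Thus $y$ is good, and by following standard paths we see that all the points of $B$ are good. If $\alpha$ is small, we repeat the last step with $y-\delta e_S$ in place of $y$, and we reach $x$ after finitely many steps. So the ends of every edge of small length have the same partners. The lemma follows by using the standard path from $x$ to $y$.
\end{proof}

\begin{lem}\label{iso}
If $R$ is the graph of a bijection $\varphi:B\to B'$, then $\varphi(f(w))=f(w')$.
\end{lem}
\begin{proof}
The map $\varphi$ commutes with all terms. We first show that it preserves the directions of edges, up to one permutation of the coordinates.

Two distinct points $x,y$ form an edge with a direction of size $k$ if and only if $x\vee_ly$ is $x$ for $l<k$ and $y$ for $l\geq k$. So $\varphi$ preserves edges and the sizes of their directions. Suppose that $z\in B$ lies strictly inside an edge from $x$ to $y$. The images of the three resulting edges give an equation $\beta e_T+\gamma e_U=\alpha e_S$, with positive coefficients and $|T|=|U|=|S|$. If $U$ were neither $T$ nor $T^c$, then $S$ would be $T\cap U$ or $T\cup U$, and both have the wrong size. So the three images lie on an axis. Since $\varphi$ commutes with $\mu$, the point $\varphi(z)$ lies between the other two. The same holds for $\varphi^{-1}$. Hence $\varphi$ induces a bijection $\sigma_x:\cS(x)\to\cS(\varphi(x))$ that preserves sizes, where we let it fix $\emptyset$ and $[m]$.

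Let $y=x+\alpha e_S$ and $z=x+\delta e_T$ with $|T|<|S|$. The minimum of $z-y$ is attained exactly on $S\setminus T$. So $T\subset S$ if and only if the least $l$ with $y\wedge_lz\neq y$ is $|S|-|T|$. Therefore $\sigma_x$ is an isomorphism of lattices. By Birkhoff's representation of finite distributive lattices, it is induced by a bijection, also written $\sigma_x$, from the blocks of $w$ to those of $w'$. This bijection preserves sizes.

Let $y=x+\alpha e_S$ be an edge of $B$, and take a maximal chain of $\cS(x)$ through $S$. Reversing the edge shows that $\sigma_y(S^c)=\sigma_x(S^c)$. Applying (\ref{transport}) in $B$ and in $B'$ shows that $\sigma_y$ and $\sigma_x$ agree on $S\setminus T$ and on $T\setminus S$ for all $T$ in the chain. So they agree on all blocks. Hence $\sigma_x$ does not depend on $x$. After permuting the coordinates of $w'$, we may assume that $\varphi$ preserves the direction of every edge. Using standard paths, we conclude that the coordinates of $y-x$ and those of $\varphi(y)-\varphi(x)$ are ordered in the same way, ties included, for all $x,y\in B$.

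For $s\in[0,1]\subset\FF$ and $x\in B$ put $x(s)=(1-s)x+s\varphi(x)$. By what we have just shown and Lemma \ref{basic}, the map $x\mapsto x(s)$ is injective and commutes with all $\vee_l$ and $\wedge_l$. Its image therefore contains $B(w(s))$, where $w(s)=(1-s)w+sw'$. By Lemma \ref{one}, for each $s$ there is a unique $x_s\in B$ with $f(w(s))=x_s(s)$.

Subdivide $[0,1]$ into finitely many closed intervals on which $f(w(s))$ is affine. Each of them is uncountable, while $B$ is countable. So $x_s$ takes some value twice on it, and by affinity $x_s$ is constant on the whole interval. Hence $x_0=x_1$, which says that $\varphi(f(w))=f(w')$.
\end{proof}

\begin{prop}\label{two}
For any two inputs $w,w'$ over $\FF$, some term agrees with $f$ at both.
\end{prop}
\begin{proof}
We use induction on $\dim V(w)+\dim V(w')$.

Suppose first that Lemma \ref{linked} applies to one of the two inputs, say $w$. Let $\pi:\FF\to\FF$ be a $\QQ$-linear projection with kernel $\langle\delta_0\rangle$. It preserves weak inequalities. So, applied to coordinates, it commutes with all regular maps. Since $\dim V(\pi w)<\dim V(w)$, some term $t$ agrees with $f$ at $\pi w$ and at $w'$. Then $\|t(w)-f(w)\|\in\langle\delta_0\rangle$, and both points lie in $B$ by Lemma \ref{one}. So the partner $t(w')=f(w')$ of $t(w)$ is a partner of $f(w)$.

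Suppose now that Lemma \ref{linked} applies to neither input. By Lemma \ref{axes} we may assume that $w$ does not lie on an axis. No two distinct points of $B$ are linked, so $R$ is the graph of a surjection $B'\to B$ that commutes with terms. The set $B$ contains a triangle, by Proposition \ref{structure} applied to two comparable directions at a point. Let $D$ be its term. On an axis $D$ is monotone, so $D(a,b,b)=D(a,c,c)=a$ forces $D(a,b,c)=a$. If $w'$ lay on an axis, this identity would pass from $B'$ to $B$, where it is false. So $w'$ does not lie on an axis, and no two distinct points of $B'$ are linked. Now Lemma \ref{iso} applies.
\end{proof}

\begin{thm}[Constructible Maps]\label{maps}
A map $f:(\TT^d)^n\to\TT^d$ is computed by a tropical construction if and only if it is regular and satisfies the gap condition.
\end{thm}
\begin{proof}
Necessity is Lemma \ref{necessary}. For sufficiency we follow \cite{BP,Vag}. Enumerate the terms as $t_1,t_2,\ldots$. Suppose that for every $k$ there are two real inputs such that none of $t_1,\ldots,t_k$ agrees with $f$ at both. These sequences define two inputs over $\FF$ that contradict Proposition \ref{two}. So there is $k$ such that, for any two real inputs, one of $t_1,\ldots,t_k$ agrees with $f$ at both.

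Divide the real inputs into finitely many classes, according to which of $t_1,\ldots,t_k$ agree with $f$ at them. On the union of any two classes, $f$ agrees with a term. Given $q\geq3$ classes, omit each of three of them in turn, take by induction a term that is correct on the remaining $q-1$, and apply $\mu$ to the three terms. The result is correct on all $q$ classes.
\end{proof}

The gap condition only concerns inputs close to an axis. Away from them there is no obstruction.

\begin{cor}\label{thick}
Let $f$ be regular and let $\kappa$ be a positive integer. Some term agrees with $f$ at every $w$ with $\diam(w)\leq\kappa\rho(w)$.
\end{cor}
\begin{proof}
Put $g=\max(0,2\kappa\rho(w)-\diam(w))$, and let $u$ be the representative of $f(w)-w^1$ whose least coordinate is $0$. The map $\tilde f(w)=w^1+\min(u,g)$ is regular, since $\tilde f(w)_{jk}$ lies between $w^1_{jk}$ and $f(w)_{jk}$. If $\diam(w)\leq\kappa\rho(w)$, then $g\geq\diam(w)\geq\|u\|$, so $\tilde f(w)=f(w)$.

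We check the gap condition for $\tilde f$ with $N=4\kappa+2$ and $i_0=1$. If no gap in (\ref{near}) is longer than $Nr$, every stretching is a translation. Otherwise $w$ and all the $w^\tau$ have thickness at most $2r$ and diameter greater than $4\kappa r$. Then $g=0$ at all of them, and $\tilde f$ returns the first input. So $\tilde f$ is a term.
\end{proof}

\section{Transfer of Classical Constructions}

Let $\cC$ be a classical construction that is well defined for generic inputs, and let $Q$ be one of its elements. Cramer's rule expresses the coordinates of $Q$ as multihomogeneous integer polynomials in the coordinates of the inputs. By symmetry, none of them is zero. Tropicalize these polynomials, after all cancellations have been made, and let $Q^\flat(w)$ be the resulting position when the inputs have positions $w$.

For a lift of $w$, the element $Q$ has position $Q^\flat(w)$ unless the initial form at $w$ of one of the polynomials vanishes at the principal coefficients of the lift. We say that a property holds for a \emph{general lift} if it holds whenever the principal coefficients lie in some nonempty Zariski open set. So $Q^\flat(w)$ is the position of $Q$ for a general lift. For $w$ in a dense open set the initial forms are monomials, and then it is the position of $Q$ for every lift.

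\begin{lem}\label{flatregular}
The map $Q^\flat$ is regular.
\end{lem}
\begin{proof}
The first property is clear. The second holds because $\cC$ commutes with diagonal and permutation matrices. For the third, take $\lambda\in\KK^*$ with $\nu(\lambda)<\min_iw^i_{jk}$, and let $g$ be the projectivity that adds $\lambda$ times the $k$-th coordinate of a point to the $j$-th. It changes neither the positions nor the principal coefficients of the inputs, whether they are points or hyperplanes. So, for a general lift, $Q$ and $g(Q)$ have the same position. If $Q^\flat(w)_{jk}<\nu(\lambda)$, then $g$ would increase the value of $\nu$ on exactly one coordinate of $Q$. Hence $Q^\flat(w)_{jk}\geq\min_iw^i_{jk}$ for all $j,k$.
\end{proof}

Classical constructions often use arbitrary elements on which the result does not depend. We allow them in a way that adds nothing to the tropical data.

\begin{defn}
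A \emph{rewriting} of some elements of $\cC$ is a construction $\cC'$ that produces these same elements, as rational functions, from the inputs of $\cC$ and finitely many \emph{auxiliary inputs}. Each auxiliary input is a free point or hyperplane attached to an input of $\cC$. When $\cC'$ is run tropically, it is given the position of that input. We say that $\cC'$ \emph{commutes with tropicalization at $w$} if, for a general lift of all its inputs, every element of $\cC'$ is a lift of the corresponding element of the tropical construction.
\end{defn}

\begin{lem}\label{fresh}
Let $Z$ be a point with nonzero coordinates and position $z$. For general lifts of $x^2,\ldots,x^d$, their join with $Z$ has position $J(z,x^2,\ldots,x^d)$. The dual statement also holds.
\end{lem}
\begin{proof}
In each minor, different permutations give different monomials in the principal coefficients of the last $d-1$ rows. So the leading terms do not cancel.
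\end{proof}

\begin{prop}\label{lift}
For every term $t$ there is a rewriting of $Q$ that commutes with tropicalization at every $w$ with $t(w)=Q^\flat(w)$.
\end{prop}
\begin{proof}
By duality we may assume that $Q$ is a point. We first describe the construction, which does not depend on $w$.

Write $t$ as a tree, with a new auxiliary input at each leaf. Where a type has to be changed, use $d$ independent copies of the subtree. This produces a point or a hyperplane, as we wish. We call it a \emph{spare} element, and we build a new tree whenever we need one.

Take spare points $O,A$ and a spare hyperplane $\ell$. Let $A'$ be the intersection of the line $OA$ with another spare hyperplane; the line is cut out by $d-1$ hyperplanes, each joining $O$, $A$ and $d-2$ spare points. Let $h$ be the homology with centre $O$ that fixes $\ell$ pointwise and sends $A$ to $A'$. The image of a point $Z$ is obtained as follows:
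\begin{itemize}
\item $L_0$ joins $Z$, $A$ and $d-2$ spare points;
\item each of $L_1,\ldots,L_{d-1}$ joins $Z$, $O$ and $d-2$ spare points;
\item each of $Y_1,\ldots,Y_{d-1}$ is the intersection of $L_0$, $\ell$ and $d-2$ spare hyperplanes;
\item $h(L_0)$ joins $A',Y_1,\ldots,Y_{d-1}$;
\item $h(Z)$ is the intersection of $h(L_0),L_1,\ldots,L_{d-1}$.
\end{itemize}
We call this the \emph{forward figure}. Exchanging $A$ and $A'$ gives the \emph{backward figure}, which produces $Z$ from $h(Z)$.

The rewriting has three stages. First, we apply the forward figure to each input point. On each input hyperplane we cut out $d$ points with spare hyperplanes, apply the forward figure to them, and join the images. Second, we run $\cC$ on the images of the inputs, which gives $h(Q)$. Third, we apply the backward figure to $h(Q)$.

Now fix $w$ and translate it so that $t(w)=Q^\flat(w)=0$. By the General Lift theorem of \cite{Tab05}, the trees commute with tropicalization, so the spare elements have position $0$. A complex diagonal matrix applied to the leaves of one tree acts in the same way on its output and leaves the other trees alone. Hence the spare elements have general and independent principal coefficients. We fix a general lift of the inputs of $\cC$, so that $Q$ has position $0$. Next we choose the points on the input hyperplanes; these steps commute with tropicalization by Lemma \ref{fresh}. The remaining spare elements are chosen last.

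The \emph{reduction} $\bar Z$ of an element $Z$ is obtained by scaling its coordinates so that their least order is $0$ and taking constant terms. The element has position $0$ if and only if $\bar Z$ has no zero coordinate. A step whose arguments have independent reductions commutes with reduction. In particular the elements used to define $h$ have position $0$, and $h$ reduces to a general homology $\bar h$ over $\CC$. For any point or hyperplane $Z$ fixed beforehand, $\bar h(\bar Z)$ is general, so $h(Z)$ has position $0$. Therefore all the elements of the second stage, including its inputs, have position $0$. This agrees with $J(0,\ldots,0)=M(0,\ldots,0)=0$.

It remains to examine the two figures for a point $Z$ fixed beforehand. Over $\CC$ they are well defined for $\bar Z$ and general spare elements, so they compute the reductions. Each reduction is a rational function of the reduced spare elements, equivariant under the stabilizer of $\bar Z$ in $\mathrm{PGL}_m(\CC)$. This group has four orbits on points and hyperplanes: $\{\bar Z\}$, the other points, the hyperplanes through $\bar Z$, and the other hyperplanes. By equivariance, an element in general has no zero coordinate as soon as its orbit has a member without zero coordinates. This is always so for the second and fourth orbits, and it is so for all four when $Z$ has position $0$. Hence every element of the backward figure for $Q$ has position $0$.

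In a forward figure, the only constructed elements in the first or third orbit are $L_0,\ldots,L_{d-1}$. By Lemma \ref{fresh} they have the correct position $v=J(z,0,\ldots,0)=0\vee_1z$, where $z$ is the position of $Z$. The minimum of $v$ is attained at least $d$ times. So the tropical steps that use these hyperplanes give $0\wedge_1v=0$ and $0\wedge_{d-1}v=0$, which are the positions of $Y_i$ and of $h(Z)$.

We have proved commutation for a set of lifts whose principal coefficients are Zariski dense. The position of each element is constant on general lifts, so commutation holds for a general lift.
\end{proof}

\begin{thm}[Universal Transfer]\label{universal}
Let $\cC$ be any construction in $\mathbb{P}^d$ that is well defined for generic inputs.
\begin{enumerate}
\item For every positive integer $\kappa$ there is a rewriting of all the elements of $\cC$ that commutes with tropicalization at every $w$ with $\diam(w)\leq\kappa\rho(w)$.
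\item Add to the inputs of $\cC$ one point that $\cC$ does not use. There is a single rewriting of all the elements of $\cC$ that commutes with tropicalization for every tropical input $w$, whenever the new point is placed at $w^1+D(e_1-e_2)$ with $D\geq\diam(w)$.
\end{enumerate}
\end{thm}
\begin{proof}
For the first part, apply Lemma \ref{flatregular}, Corollary \ref{thick} and Proposition \ref{lift} to each element of $\cC$, and take the union of the resulting constructions. In the second part, the enlarged input has thickness at least $D$ and diameter at most $3D$. So the first part applies with $\kappa=3$.
\end{proof}

\begin{cor}\label{incidence}
Suppose that, for generic inputs, some elements of $\cC$ satisfy one of the following statements: a point lies on a hyperplane; certain hyperplanes have a common point; certain points lie on a common hyperplane. Then the tropical elements produced by the rewriting in part 2 of Theorem \ref{universal} satisfy the same statement, for every tropical input.
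\end{cor}
\begin{proof}
The statements are closed conditions, so they hold for a general lift. In a vanishing sum $\sum_ja_jx_j$ the largest value of $\nu$ occurs twice, so incidence passes to the tropicalization. If a common point of the hyperplanes has some zero coordinates, we replace their value $-\infty$ by a sufficiently negative number, as in \cite[Lemma 3.1]{Tab05}. The last statement is dual.
\end{proof}

\begin{thm}[Exact Transfer]\label{exact}
For an element $Q$ of $\cC$ the following are equivalent.
\begin{enumerate}
\item There is a tropical construction on the inputs of $\cC$ whose output, for every $w$, is the tropicalization of $Q$ for at least one lift of $w$.
\item The map $Q^\flat$ satisfies the gap condition.
\item There is a rewriting of $Q$ that commutes with tropicalization at every input.
\end{enumerate}
There is an algorithm that decides whether they hold and, if they do, finds the rewriting.
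\end{thm}
\begin{proof}
A term as in 1 agrees with $Q^\flat$ on the dense set where all lifts give the same position. By continuity it equals $Q^\flat$, and 2 follows from Lemma \ref{necessary}. If 2 holds, then $Q^\flat$ is a term by Lemma \ref{flatregular} and Theorem \ref{maps}, and Proposition \ref{lift} gives 3. Finally, 3 implies 1, because the auxiliary inputs are tropically copies of the given ones.

The map $Q^\flat$ can be computed from $\cC$. With $N$ as a real variable, the gap condition is a first order sentence about the ordered field $\RR$, so it is decidable by Tarski's theorem. If it holds, we compare $Q^\flat$ with each term in turn until we find equality.
\end{proof}

\section{Constructive Desargues' Theorem}

Let $O,A,B,C$ be free points and $a,b,c$ free lines of the plane. Put
\[A'=\overline{OA}\cap a,\qquad B'=\overline{OB}\cap b,\qquad C'=\overline{OC}\cap c,\]
\[X=\overline{AB}\cap\overline{A'B'},\qquad Y=\overline{BC}\cap\overline{B'C'},\qquad Z=\overline{CA}\cap\overline{C'A'}.\]
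The triangles $ABC$ and $A'B'C'$ are in perspective from $O$, and Desargues' theorem says that $X,Y,Z$ are collinear. The points $O$, $A$ and $B$ are each used twice to obtain $X$, so the General Lift theorem does not apply. We show that no other choice of steps removes this difficulty.

\begin{thm}[Constructive Desargues' Theorem]\label{desargues}
\leavevmode
\begin{enumerate}
\item For every tropical construction with inputs $O,A,B,C,a,b,c$ there is a nonempty open set of tropical inputs at which its output is not the tropicalization of $X$ for any lift.
\item With one more point, placed as in Theorem \ref{universal}, a single tropical construction produces, for all inputs, the tropicalization of the whole Desargues configuration of a general lift. In it $X$, $Y$ and $Z$ lie on a tropical line.
\end{enumerate}
\end{thm}
\begin{proof}
The second part is a case of Theorem \ref{universal} and Corollary \ref{incidence}. For the first, regard points as vectors and lines as linear forms. Then $A'=a(O)A-a(A)O$ and $B'=b(O)B-b(B)O$, so
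\[X=b(B)A'-a(A)B'=b(B)a(O)\,A-a(A)b(O)\,B.\]
Give all the inputs positions $se_1$ on one axis, with the following values of $s$:
\[\begin{array}{ccccccc}A&C&c&B&a&b&O\\ \hline 0&0&0&3&4&5&5\end{array}\]
A point with value $s$ has tropical coordinates $(s,0,0)$, and a line with value $s'$ has coefficients $(-s',0,0)$. For general lifts, $\nu$ takes the value $\max(s-s',0)$ on their product. So $\nu(a(O))=1$ and $\nu(b(B))=\nu(a(A))=\nu(b(O))=0$. The two summands of $X$ tropicalize to $(1,1,1)$ and $(3,0,0)$, and therefore $X^\flat=[3:1:1]=2e_1$.

This is not one of the inputs, so every term differs from $X^\flat$ here. By continuity it differs from $X^\flat$ on a neighbourhood. On a dense open subset of this neighbourhood, $X^\flat$ is the position of $X$ for all lifts.
\end{proof}

Repeated use of the inputs is not an obstruction in itself, as the next example shows.

\begin{ej}
Let $L$ be the polar of a point $P_0$ with respect to the conic through $P_1,\ldots,P_5$. It has a classical ruler construction, based on Pascal's theorem, that uses the inputs many times. The coefficient $c_{jk}$ of $x_jx_k$ in the conic is a $5\times5$ minor of the matrix of quadratic monomials of the five points. The $j$-th coefficient of $L$ is $\sum_k(1+\delta_{jk})c_{jk}(P_0)_k$, and no monomials cancel in this expression.

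By symmetry it is enough to test the gap condition for $S=\{1\}$ and $s_1\geq\cdots\geq s_5$. Up to a bounded multiple of $r$, the tropical value of $c_{11}$ is $s_1+s_2$, that of $c_{12}$ and $c_{13}$ is $2s_1+s_2$, and that of the other coefficients is $2s_1+s_2+s_3$. So the first coefficient of $L$, and each of the other two, are close to
\[s_1+s_2+\max(s_0,s_1)\qquad\text{and}\qquad 2s_1+s_2+\max(s_0,s_3).\]
By the exchange argument of Lemma \ref{necessary}, an $Nr$-stretching with $N$ large increases them by exactly the same expressions in $\tau$. The position of $L$ thus moves along $e_1$ by $\tau_1+\max(\tau_0,\tau_3)-\max(\tau_0,\tau_1)$. This is $\tau_{i_0}$, where $s_{i_0}$ is the median of $s_0,s_1,s_3$. By Theorem \ref{exact}, the polar has a ruler construction that commutes with tropicalization at every input, with no additional tropical point.
\end{ej}

\section{Conclusions}

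For constructions with points and hyperplanes, cycles in the construction graph are not the real obstacle to tropicalization. The only obstacle that survives rewriting is that stable operations cannot add lengths along an axis unless they have room to leave it. One additional point provides this room, and the gap condition says exactly when it is needed.

Our results are existence theorems, and they replace the given steps by new ones. The compactness argument gives no explicit bound on the length of a rewriting, and short constructions for particular theorems, beginning with Desargues' theorem, would be of interest. The second stage in Proposition \ref{lift} takes place over a single tropical point, where leading terms may cancel without changing any position. We do not know when such cancellations can be avoided, nor when the auxiliary inputs can. Finally, the constructions with curves of \cite{Tab11} produce algebraic rather than rational functions, and the corresponding problem for them remains open.

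\end{document}
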